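\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}[1]{\langle #1\rangle}

\title[Spectral deconvolution of commuting matrices]{Spectral deconvolution of commuting matrices: a phase transition above dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

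\begin{document}

\begin{abstract}
We study the recovery of $d$ commuting Hermitian matrices of size $N$, each perturbed by an additive or multiplicative unitarily invariant noise whose norm $\sigma$ does not vanish as $N$ grows. For one matrix this is the spectral deconvolution problem, where only logarithmic rates are available in general. We prove that this obstruction can be overcome when $d\geq3$. If the joint spectrum is well spread and $\sigma$ is below a constant, a subordination algorithm locates all $N$ joint eigenvalues within distance $O(\sigma\sqrt{\log N/N})$, and recovers all common eigenvectors with overlap $1-O(\sigma^2)$. The relevant quantity is the inverse square potential of the joint spectrum. For Gaussian noise, we show that both bounds are optimal and that an eigenvector cannot be recovered once this potential exceeds the inverse of the noise variance. Consequently, almost no eigenvector can be recovered when $d\leq2$. For $d\geq3$, we prove that the minimax rate is $\sqrt{\log N/N}$ at small noise and no better than $1/\log N$ at large noise.
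\end{abstract}
\maketitle

\section{Introduction}
A large matrix is rarely observed without noise, and the noise often has the same order of magnitude as the matrix itself. Spectral deconvolution asks what can then be learned about the spectrum. When the noise is unitarily invariant, the observed spectral distribution is close to a free convolution. Arizmendi, Tarrago and Vargas \cite{ATV} showed how to invert this convolution by subordination, and Tarrago \cite{Tar} proved that the resulting estimator has mean squared error $O(N^{-2})$ for matrices of size $N$. Related estimators are studied in \cite{Mai,CGKV}.

The quantity estimated in \cite{Tar} is, however, the spectral distribution smoothed by a Cauchy kernel as wide as the noise. Removing this kernel is a supersmooth deconvolution in the sense of Fan \cite{Fan}, and it leads to logarithmic rates unless the spectrum is sparse or has an analytic density. The moment method of Kong and Valiant \cite{KV} also gives a logarithmic rate in this regime. As for eigenvectors, an eigenvector in the bulk of the signal is spread over a number of observed eigenvectors of order $N$ \cite{LP,BABP}. The original goal described in \cite{Tar}, namely to recover the eigenvalues and the eigenbasis of the signal, thus seems out of reach. We show that it can be reached when the signal consists of three or more commuting matrices.

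Such families are common in statistics. They are the covariance matrices in the common principal component model \cite{Flu}, and the cumulant matrices which are jointly diagonalized in source separation \cite{CS}. The guarantees known to us for joint diagonalization are perturbative \cite{Car,HKP}, or bound the off-diagonal residual by a multiple of the size of the noise \cite{HK}. They do not identify individual eigenvalues or eigenvectors when the noise has constant norm, since $N$ joint eigenvalues in a bounded subset of $\R^d$ have typical spacing $O(N^{-1/d})$. Recent sharp results on several matrices with shared eigenvectors or subspaces, such as \cite{Agt,YSL}, concern signals of low rank.

We find that the problem is governed by the potential $V(x)=\frac1N\sum_j|x-\lambda_j|^{-2}$ of the joint eigenvalues $\lambda_j\in\R^d$, suitably regularized. If $\sigma^2V$ is small, where $\sigma$ is the norm of the noise, then subordination works with a smoothing parameter of order $\sigma\sqrt{\log N/N}$, instead of $\sigma$. No classical deconvolution remains to be done, and the eigenvalues are found at the same rate as if the eigenbasis were known. Conversely, for Gaussian noise of variance $\tau^2$, no method can recover an eigenvector or locate its eigenvalue where $\tau^2V>1$. Since $|x|^{-2}$ is locally integrable exactly when $d\geq3$, the critical number of matrices is two, as in the theorem of Mermin and Wagner \cite{MW}.

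The method is to combine the $d$ matrices into a single Dirac operator, whose resolvent has a normalized Hilbert--Schmidt norm of order $\sqrt V$ even near the spectrum. This description of the joint spectrum goes back to McIntosh and Pryde \cite{MP}, and underlies Loring's Clifford pseudospectrum \cite{Lor}. That Dirac operators should be stable under weak disorder above dimension two is a prediction of Fradkin \cite{Fra}. For one matrix, $\tau^2V<1$ is the known criterion for an isolated eigenvalue to produce an outlier \cite{CDFF}, and a similar condition localizes extreme eigenvectors in \cite{LS}. In this language, we show that for $d\geq3$ all eigenvalues can be outliers at once. Our estimates use the matrix subordination of Pastur and Vasilchuk \cite{PV} and concentration on the unitary group, as in \cite{Kar,Tar}. The new ingredients are a self-improving Hilbert--Schmidt bound valid down to the scale $\sigma/\sqrt N$, and an iteration which reaches the optimal scale from the data.

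The lower bounds rest on the following observation. The Hermite coefficients of an equivariant estimator along self-avoiding paths obey the recursion of divided differences. For one matrix this is a form of the Daleckii--Krein formula \cite{DK}, and expansions along such paths are familiar in spiked models \cite{HS}. For a related statement on one matrix which agrees with the GOE up to logarithmic degree, proved by other means, see \cite{CL}.

Section \ref{sec:results} contains the models, the algorithm and the results, and can be read on its own. Section \ref{sec:sub} sets up the subordination, and Section \ref{sec:bounds} bounds its error. Section \ref{sec:stab} deduces the accuracy of the algorithm, and Section \ref{sec:lower} proves the lower bounds. The appendices collect facts on the unitary group and on the potential.

\section{Description of the model and statement of the results}\label{sec:results}
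\subsection{Notations}
We fix $d\geq1$ and take $N\geq3$. The letters $c,C$ denote positive constants depending only on $d$. We write $\|\cdot\|$ for the operator norm, $\Tr$ for the unnormalized trace, $\Re Z=(Z+Z^*)/2$ and $\Im Z=(Z-Z^*)/2\ii$. The spectral distribution of a Hermitian matrix $A$ is $\mu_A$, and $d_{W_1}$ is the Wasserstein distance.

Set $q=2^{\lfloor d/2\rfloor}$ and fix Hermitian matrices $\gamma_1,\dots,\gamma_d\in\mathcal M_q(\CC)$ with $\gamma_k\gamma_l+\gamma_l\gamma_k=2\delta_{kl}$. For $d=3$, these are the Pauli matrices. For $x\in\R^d$, the matrix $\gamma\cdot x=\sum_kx_k\gamma_k$ satisfies $(\gamma\cdot x)^2=|x|^2$.

We view $\mathcal M_q(\CC)$ and $\mathcal M_N(\CC)$ as commuting subalgebras of $\mathcal M_q(\CC)\otimes\mathcal M_N(\CC)$. For $Z$ in this tensor product, set
$$\pt Z=\Big(\mathrm{id}\otimes\frac1N\Tr\Big)(Z)\in\mathcal M_q(\CC),\qquad \|Z\|_2^2=\frac1N\Tr(Z^*Z).$$
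We will often use without mention the inequalities
$$\|\pt{Z}\|\leq\|Z\|_2,\qquad\|\pt{ZZ'}\|\leq\|Z\|_2\|Z'\|_2,\qquad\|ZZ'Z''\|_2\leq\|Z\|\,\|Z'\|_2\|Z''\|.$$

\subsection{Unitarily invariant model for a commuting family}
The signal is a family of commuting matrices
$$B_k=\sum_{j=1}^N\lambda_{jk}u_ju_j^*,\qquad1\leq k\leq d.$$
Both the orthonormal basis $(u_j)$ and the joint eigenvalues $\lambda_j=(\lambda_{j1},\dots,\lambda_{jd})$ are unknown. We normalize so that $\lambda_j\in[0,1]^d$, write $\Lambda$ for the family $(\lambda_j)$, and set
$$\rho_i=\min_{j\neq i}|\lambda_j-\lambda_i|,\qquad V_y(x)=\frac1N\sum_{j=1}^N\frac1{|x-\lambda_j|^2+y^2}\quad(y>0).$$
The noise consists of the matrices $\tilde A_k=U_kA_kU_k^*$, where $A_k$ is Hermitian and $U_1,\dots,U_d$ are independent Haar unitaries.

\begin{condition}\label{cond}
There are a known number $\sigma\geq N^{-1/2}$ and known probability measures $\nu_1,\dots,\nu_d$ on $[-\sigma,\sigma]$ such that $\|A_k\|\leq\sigma$ and $d_{W_1}(\mu_{A_k},\nu_k)\leq\sigma/\sqrt N$ for all $k$.
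\end{condition}

We treat the $A_k$ as deterministic. Random matrices $A_k$ independent of the unitaries are covered by conditioning. By rigidity of eigenvalues \cite{EYY,PY}, the condition holds with probability $1-O(N^{-10})$ for GUE matrices, and for centered Wishart matrices with a fixed aspect ratio smaller than one.

\begin{problem}[Additive case]\label{pb:add}
Estimate the $\lambda_j$ and the $u_j$ from the matrices $H_k=B_k+\tilde A_k$.
\end{problem}
\begin{problem}[Multiplicative case]\label{pb:mul}
Estimate the $\lambda_j$ and the $u_j$ from the matrices $H_k=B_k^{1/2}(1+\tilde A_k)B_k^{1/2}$.
\end{problem}

The second problem includes the sample covariance matrices of $d$ Gaussian populations with common principal components. With $n\geq N$ observations in each population, $\sigma$ is of order $\sqrt{N/n}$.

To treat both problems together, set $\theta=0$ in the additive case and $\theta=1$ in the multiplicative case. With the convention $t^0=1$ for all $t$,
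$$H_k=B_k+T_k\tilde A_kT_k,\qquad T_k=B_k^{\theta/2},\qquad\|T_k\|\leq1.$$

\subsection{Deconvolution procedure}
Let $\nu$ be a probability measure on $[-\sigma,\sigma]$, and let $m\in\mathcal M_q(\CC)$ satisfy $\|m\|\leq1/(30\sigma)$. We denote by $R_{k,\nu}(m)$ the unique matrix $S$ with $\|S\|\leq2\sigma$ such that
\begin{equation}\label{eq:R}
\int(t\gamma_k-S)\big(1+m(t\gamma_k-S)\big)^{-1}d\nu(t)=0.
\end{equation}
It is computed by iterating a contraction, see Lemma \ref{lem:R}. Up to the sign of $m$, it is an operator-valued $R$-transform \cite{Voi}.

For $x\in[0,1]^d$, $\zeta\in\CC$ and $S=(S_1,\dots,S_d)\in\mathcal M_q(\CC)^d$, set $\|S\|=\max_k\|S_k\|$ and
$$L(x,\zeta,S)=\sum_k\gamma_k(H_k-x_k)-\sum_kx_k^\theta S_k-\zeta.$$
Without noise, $L(x,0,0)$ is singular exactly when $x$ is a joint eigenvalue. The role of $S$ is to cancel the average effect of the noise.

Fix a resolution $\eta\in(0,1]$, and a set $\Gamma\subset[0,1]^d$ of at most $C\eta^{-d}$ points such that each point of the cube is within distance $\eta/4$ of $\Gamma$. For each $x\in\Gamma$, we run a fixed point iteration in which the imaginary part is halved at every step. Put $y_n=2^n\eta$, $n_0=\lceil\log_2(1/\eta)\rceil$ and $\widehat S^{(n_0)}=0$. For $n=n_0,\dots,1$, compute
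\begin{equation}\label{eq:iter}
\widehat G=L(x,\ii y_n,\widehat S^{(n)})^{-1},\qquad
\widehat m_k=\begin{cases}\pt{\widehat G}&\text{if }\theta=0,\\ (1+\gamma_k\widehat S_k^{(n)})^{-1}\pt{H_k\widehat G}&\text{if }\theta=1,\end{cases}
\end{equation}
and set $\widehat S_k^{(n-1)}=R_{k,\nu_k}(\widehat m_k)$. Finally, let $\widehat D(x)=\Re L(x,0,\widehat S^{(0)})$.

\begin{definition}
The estimator of the joint spectrum is
$$\widehat\Lambda=\{x\in\Gamma:\widehat D(x)\text{ has an eigenvalue in }[-\eta,\eta]\}.$$
For $x\in\widehat\Lambda$, let $\widehat\Pi$ be the projection on the span of $q$ orthonormal eigenvectors of $\widehat D(x)$ with eigenvalues closest to $0$. The estimator $\widehat u(x)\in\CC^N$ is a top unit eigenvector of the partial trace of $\widehat\Pi$ over $\CC^q$.
\end{definition}

The procedure uses $O(\eta^{-d}\log(2/\eta))$ inversions or diagonalizations of matrices of size at most $qN$. For fixed $d$ and the values of $\eta$ below, this number is polynomial in $N$.

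\subsection{Concentration bounds}
Here is the main result.

\begin{theorem}\label{thm:main}
There exist $\eps,K>0$ depending only on $d$ with the following property. In Problem \ref{pb:add} or Problem \ref{pb:mul}, assume Condition \ref{cond} and
\begin{equation}\label{eq:hyp}
K\sigma\sqrt{\frac{\log N}N}\leq\eta\leq1,\qquad\sigma^2\sup_{x\in[0,1]^d}V_\eta(x)\leq\eps^2.
\end{equation}
Then, with probability at least $1-N^{-10}$, the procedure is well defined and the following hold.
\begin{enumerate}
\item The Hausdorff distance between $\widehat\Lambda$ and $\{\lambda_1,\dots,\lambda_N\}$ is at most $5\eta$.
\item For every $i$ and every $x\in\widehat\Lambda$ with $|x-\lambda_i|\leq5\eta$,
$$1-|u_i^*\widehat u(x)|^2\leq C\Big(\sigma^2V_\eta(\lambda_i)+\frac{\eta^2}{\rho_i^2}\Big).$$
\end{enumerate}
The same holds when the $U_k$ are Haar orthogonal matrices.
\end{theorem}

Since $V_\eta\leq\eta^{-2}$, the second condition in \eqref{eq:hyp} always holds for $\eta=\sigma/\eps$. This is the order of the Cauchy parameter in \cite{ATV,Tar}. With several matrices, much smaller values are allowed. For $0<\kappa\leq1$, let $\mathcal L_N(\kappa)$ be the set of families $\Lambda$ in $[0,1]^d$ such that $\min_i\rho_i\geq\kappa N^{-1/d}$.

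\begin{corollary}\label{cor}
For $N$ large, Theorem \ref{thm:main} applies with $\eta=K\sigma\sqrt{\log N/N}$ in each of the following cases.
\begin{enumerate}
\item $d\geq3$, $\Lambda\in\mathcal L_N(\kappa)$ and $\sigma\leq c\kappa$.
\item $d=2$, $\Lambda\in\mathcal L_N(\kappa)$ and $\sigma\leq c\kappa/\sqrt{\log N}$.
\item $d\geq3$, the $\lambda_j$ are independent with densities bounded by $M$, and $\sigma^2M\leq c$. In this case \eqref{eq:hyp} holds with probability at least $1-CN^{-10}$.
\end{enumerate}
\end{corollary}

\subsection{Optimality and phase transition}
For the converse statements we take additive Gaussian noise. Let $W=(W_1,\dots,W_d)$ be independent GUE matrices with $\E|(W_k)_{ij}|^2=1/N$, and let $O$ be an independent Haar unitary. Identify $\Lambda$ with a $d$-tuple of diagonal matrices. We denote by $P_\Lambda$ the law of
\begin{equation}\label{eq:gauss}
H=O\Lambda O^*+\tau W,
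\end{equation}
so that $u_j$ is the $j$-th column of $O$. An estimator of $u_i$ is any unit vector $\widehat u$ which is a measurable function of $H$. It may depend on $\Lambda$, $\tau$ and $i$.

\begin{theorem}\label{thm:lower}
In the model \eqref{eq:gauss}, let $y>0$, $0<h\leq1$, and let $\widehat u$ be an estimator of $u_i$.
\begin{enumerate}
\item We have $\E\big[1-|u_i^*\widehat u|^2\big]\geq\frac18\min\big(1,\tau^2V_y(\lambda_i)\big)-\frac{\tau^2}{Ny^2}$.
\item If $\tau^2V_y(\lambda_i)\geq1+h$, then $\E|u_i^*\widehat u|^2\leq\dfrac{9\tau}{hy\sqrt N}$.
\item Let $\Lambda'$ be obtained from $\Lambda$ by moving $\lambda_i$ to $\lambda_i'$. If $\tau^2V_y\geq1+h$ on the segment $[\lambda_i,\lambda_i']$, then
$$d_{TV}(P_\Lambda,P_{\Lambda'})\leq\frac{18\,|\lambda_i-\lambda_i'|}{h^{3/2}y}.$$
\end{enumerate}
\end{theorem}

Thus the condition on the potential in \eqref{eq:hyp} and the term $\sigma^2V_\eta(\lambda_i)$ in Theorem \ref{thm:main} are both necessary, up to constants. For a single spike and $d=1$, part (2) gives the classical outlier threshold, so the constant $1$ cannot be lowered.

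Let $\mathcal R_N(\tau)$ be the minimax risk over $\mathcal L_N(\kappa)$ in the model \eqref{eq:gauss}, for the matching distance $\min_{\pi}\max_j|\widehat\lambda_{\pi(j)}-\lambda_j|$, where $\pi$ ranges over permutations.

\begin{theorem}\label{thm:phase}
Fix $\tau>0$ and $0<\kappa\leq c$, and let $N$ be large.
\begin{enumerate}
\item If $d\geq3$ and $\tau\leq c\kappa$, then
$$c\tau\sqrt{\frac{\log N}N}\leq\mathcal R_N(\tau)\leq C\tau\sqrt{\frac{\log N}N}.$$
Moreover, for $\Lambda\in\mathcal L_N(\kappa)$, the procedure recovers all eigenvectors with $1-|u_i^*\widehat u|^2\leq C\tau^2/\kappa^2$, with probability $1-O(N^{-10})$.
\item If $d\geq2$ and $\tau\geq6\sqrt d$, then $\mathcal R_N(\tau)\geq c/\log N$. The same bound holds for the estimation of $\frac1N\sum_j\delta_{\lambda_j}$ in the distance $d_{W_1}$.
\item If $d\leq2$, then for any $\Lambda$ in $[0,1]^d$ and all but $CN/(\tau^2\log N)$ indices $i$, every estimator satisfies $\E|u_i^*\widehat u|^2\leq9\tau N^{-1/4}$.
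\end{enumerate}
\end{theorem}

We do not determine the exact location of the transition, and we have not tried to optimize the dependence of the constants on $d$.

\section{Unitarily invariant model and matrix subordination}\label{sec:sub}
In Sections \ref{sec:sub} to \ref{sec:stab} we assume Condition \ref{cond} and \eqref{eq:hyp}. There, the constants $c,C$ do not depend on $\eps$ or $K$. We take $\eps$ small in terms of $d$, and then $K\geq1/\eps$ large. Since $V_\eta\geq1/(d+1)$ on the cube,
\begin{equation}\label{eq:small}
N^{-1/2}\leq\sigma\leq C\eps,\qquad\sigma/\sqrt N\leq\eps\eta.
\end{equation}

\subsection{The transform $R$}
\begin{lemma}\label{lem:R}
For $\|m\|\leq1/(30\sigma)$, equation \eqref{eq:R} has a unique solution with $\|S\|\leq2\sigma$. It satisfies $R_{k,\nu}(m^*)=R_{k,\nu}(m)^*$ and
$$\|R_{k,\nu}(m)-R_{k,\nu'}(m')\|\leq15\sigma^2\|m-m'\|+2d_{W_1}(\nu,\nu').$$
\end{lemma}
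\begin{proof}
For $\|v\|\leq3\sigma$, set $\phi(v,m)=v(1+mv)^{-1}=(1+vm)^{-1}v$. Both inverses are within $1/9$ of the identity, and
\begin{align*}
\phi(v,m)-\phi(v',m)&=(1+vm)^{-1}(v-v')(1+mv')^{-1},\\
\phi(v,m)-\phi(v,m')&=\phi(v,m)(m'-m)\phi(v,m').
\end{align*}
Hence $S\mapsto S+\int\phi(t\gamma_k-S,m)\,d\nu(t)$ maps the ball of radius $2\sigma$ into the ball of radius $4\sigma/3$, with Lipschitz constant at most $(10/9)^2-1<1/4$. Changing $m$ and $\nu$ modifies this map by at most $(10\sigma/3)^2\|m-m'\|+(10/9)^2d_{W_1}(\nu,\nu')$. This gives existence, uniqueness and the inequality. The symmetry follows from $\phi(v,m)^*=\phi(v^*,m^*)$.
\end{proof}

\subsection{The deterministic subordination}
Consider triples $p=(x,Q,\zeta)$, where $x\in[0,1]^d$, $\zeta\in\CC\setminus\R$ and $Q=\sum_jQ_ju_ju_j^*$ with $Q_j\in\R$. The matrix $Q$ will only serve to push one eigenvalue away from zero. We say that $p$ is \emph{admissible} if the matrices $\beta_j=\gamma\cdot(\lambda_j-x)+Q_j-\zeta$ satisfy
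$$\|\beta_j^{-1}\|\leq\frac4{|\lambda_j-x|+\eta},\qquad1\leq j\leq N.$$
Admissibility is preserved when $\zeta$ is conjugated or $|\Im\zeta|$ is increased. The triple $(x,0,\ii y)$ is admissible for $y\geq\eta$. We write $|p-p'|=|x-x'|+\|Q-Q'\|+|\zeta-\zeta'|$.

Since $T_k^2-x_k^\theta=\theta(B_k-x_k)$, we have the decomposition
\begin{equation}\label{eq:dec}
L(x,\zeta,S)+Q=L^0(p,S)+\sum_kT_kv_kT_k,
\end{equation}
where
$$v_k=\gamma_k\tilde A_k-S_k,\qquad L^0(p,S)=\sum_k(\gamma_k+\theta S_k)(B_k-x_k)+Q-\zeta.$$

\begin{lemma}\label{lem:S}
For each admissible $p$, there is a unique $S=S(p)$ with $\|S\|\leq2\sigma$ such that
$$S_k=R_{k,\mu_{A_k}}(m_k),\qquad\text{where}\quad m_k=\pt{T_kgT_k},\quad g=L^0(p,S)^{-1}.$$
We have $\|g\|\leq2/|\Im\zeta|$ and $\sigma\|g\|_2\leq C\eps$. If $p=(x,0,\ii y)$, then $\|g\|_2^2\leq CV_y(x)$. For two admissible triples,
\begin{equation}\label{eq:lip}
\|S(p)-S(p')\|\leq C\sigma^2\|g\|_2\|g'\|_2\,|p-p'|\leq C\eps^2|p-p'|.
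\end{equation}
Finally, $\|\Im S_k(p)\|\leq C\sigma^2\|g\|_2^2\,|\Im\zeta|$.
\end{lemma}
\begin{proof}
Let $S$ be any tuple with $\|S\|\leq2\sigma$. In the basis $(u_j)$, the matrix $L^0(p,S)$ is block diagonal, with blocks $\beta_j+\theta\sum_k(\lambda_{jk}-x_k)S_k$. Since $8\sqrt d\,\sigma\leq1/2$, the blocks of $g$ have norm at most $2\|\beta_j^{-1}\|$. Together with \eqref{eq:hyp}, this gives the stated bounds on $g$, and also $\|g(B_k-x_k)\|\leq8$.

For two pairs $(p,S)$ and $(p',S')$, the difference $L^0(p',S')-L^0(p,S)$ is the sum of $\theta\sum_k(B_k-x_k)(S_k'-S_k)$ and of a matrix of norm at most $C|p-p'|$. The resolvent identity gives
$$\|m_k-m_k'\|\leq C\|g'\|_2\|S-S'\|+C\|g\|_2\|g'\|_2|p-p'|.$$
By Lemma \ref{lem:R}, the map $S\mapsto(R_{k,\mu_{A_k}}(m_k))_k$ is therefore well defined and has Lipschitz constant $C\eps\sigma\leq1/2$. Its fixed point satisfies \eqref{eq:lip}. By uniqueness, $S_k(x,Q,\bar\zeta)=S_k(x,Q,\zeta)^*$, so the last claim follows from \eqref{eq:lip}.
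\end{proof}

For $p$ admissible with $y=\Im\zeta>0$, we take $S=S(p)$ in \eqref{eq:dec} and set
$$L(p)=L(x,\zeta,S(p))+Q,\qquad G=L(p)^{-1},\qquad G_k=T_kGT_k.$$
By Lemma \ref{lem:S}, both $-\Im L(p)$ and $-\Im L^0(p,S(p))$ are within $C\sigma^2\|g\|_2^2\,y$ of $y$. Using $\Im G=G^*(-\Im L(p))G$ and the same formula for $g$, we get
\begin{equation}\label{eq:norm}
\|G\|\leq\frac{1+C\sigma^2\|g\|_2^2}y\leq\frac2y,
\end{equation}
\begin{equation}\label{eq:ward}
\frac y2\|G\|_2^2\leq\Tr\Im\pt G,\qquad\Tr\Im\pt g\leq2y\|g\|_2^2.
\end{equation}
Note also that $\|v_k\|\leq3\sigma$.

\subsection{Matrix subordination}
The following identities are of Pastur--Vasilchuk type \cite{PV}. They are arranged so that we never divide by $\pt G$, which may be very small. Set $\check G_k=U_k^*G_kU_k$ and $\check v_k=U_k^*v_kU_k=\gamma_kA_k-S_k$. The matrix $\check v_k$ is deterministic.

\begin{lemma}\label{lem:SD}
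For each $k$,
\begin{align}
\E\big[(1-\pt{v_kG_k})\,v_kT_kG\big]&=\E\big[\pt{v_k-v_kG_kv_k}\,T_kG\big],\label{eq:SD1}\\
\E\big[\check G_k(1-\pt{v_kG_k})\big]&=\E\big[(1-\check G_k\check v_k)\pt{G_k}\big].\label{eq:SD2}
\end{align}
\end{lemma}
\begin{proof}
Let $X\in\mathcal M_N(\CC)$ be anti-Hermitian. Along $U_k\mapsto e^{tX}U_k$, the derivatives of $v_k$ and $G$ are $[X,v_k]$ and $-GT_k[X,v_k]T_kG$. The derivative of $v_kT_kG$ is thus
$$(1-v_kG_k)Xv_kT_kG-(v_k-v_kG_kv_k)XT_kG.$$
Along $U_k\mapsto U_ke^{tX}$, the derivative of $\check G_k$ is
$$\check G_kX(1-\check v_k\check G_k)-(1-\check G_k\check v_k)X\check G_k.$$
By invariance of the Haar measure, both expressions have mean zero. By linearity, this holds for all $X\in\mathcal M_N(\CC)$. Take for $X$ the matrix unit $e_{ij}$, multiply the first expression by $e_{ji}$ on the left and the second by $e_{ji}$ on the right, and sum over $i,j$. The result follows from $\sum_{i,j}e_{ji}Ze_{ij}=N\pt Z$.
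\end{proof}

\section{Bounds on the subordination at small scales}\label{sec:bounds}
This section shows that $G$ stays close to $g$ down to the scale $\sigma/\sqrt N$.

\begin{proposition}\label{prop:local}
Let $p$ be admissible with $y=\Im\zeta\geq\sigma/\sqrt N$, and set $\omega=\frac{\sigma^2}{Ny^2}+\frac1N$. Then
\begin{equation}\label{eq:a}
\sigma^2\E\|G\|_2^2\leq\eps,
\end{equation}
\begin{equation}\label{eq:b}
\|\E G-g\|\leq C\omega/y,
\end{equation}
\begin{equation}\label{eq:c}
\E\big[\sigma^2\|\pt{G_k}-m_k\|+\sigma\|\pt{v_kG_k}\|\big]\leq C\omega y.
\end{equation}
\end{proposition}

We first bound the fluctuations, and then show that \eqref{eq:a} improves itself. For a random matrix $Z$, write $Z^\circ=Z-\E Z$ and $\|Z\|_{L^2}=(\E\|Z\|^2)^{1/2}$. Note that $\frac\sigma{Ny}\leq\omega\leq2$.

\begin{lemma}\label{lem:fluct}
Assume \eqref{eq:a}. For $a,b\in\{0,1\}$,
$$\|\pt{v_k^aG_kv_k^b}^\circ\|_{L^2}\leq C\sigma^{a+b-2}\omega y.$$
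\end{lemma}
\begin{proof}
Let $\partial$ be the derivative along a tangent vector to $\mathbb U(N)^d$ of unit Hilbert--Schmidt norm. Then $\|\partial v_l\|_2\leq C\sigma/\sqrt N$ and $\partial G=-\sum_lGT_l(\partial v_l)T_lG$. Bounding one factor $G$ by \eqref{eq:norm} gives
$$\|\partial\pt{v_k^aG_kv_k^b}\|\leq\frac{C\sigma^{a+b}}{\sqrt N}\Big(1+\frac\sigma y\Big)\|G\|_2.$$
Apply the Poincar\'e inequality of Theorem \ref{thm:conc} to each entry. By \eqref{eq:a}, the left side of the statement is at most $C\sigma^{a+b-1}(1+\sigma/y)/N\leq C\sigma^{a+b-2}\omega y$.
\end{proof}

\begin{lemma}\label{lem:improve}
If \eqref{eq:a} holds at $p$, then \eqref{eq:b} and \eqref{eq:c} hold at $p$, and $\sigma^2\E\|G\|_2^2\leq C\eps^{3/2}$.
\end{lemma}
\begin{proof}
Set
$$a_k=\E\pt{v_kG_k},\qquad r_k=\E\pt{v_k-v_kG_kv_k},\qquad r=\max_k\|r_k\|.$$
By \eqref{eq:a}, $\|a_k\|\leq3\sqrt\eps\leq1/2$. Since $\pt{v_k}$ is deterministic, \eqref{eq:SD1} can be written
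\begin{equation}\label{eq:Psi}
\E[v_kT_kG]=\E[\Psi_kT_kG],\qquad\Psi_k=(1-a_k)^{-1}\big(r_k+\pt{v_kG_k}^\circ v_k-\pt{v_kG_kv_k}^\circ\big).
\end{equation}
By Lemma \ref{lem:fluct}, $\|\Psi_k\|_{L^2}\leq C(r+\omega y)$. The decomposition \eqref{eq:dec} gives $G=g-g\sum_kT_kv_kT_kG$, so that
$$\E G-g=-\sum_kgT_k\,\E[\Psi_kT_kG].$$
We bound $g$ and $G$ first in operator norm, and then in the norm $\|\cdot\|_2$. For $T\in\{1,T_1,\dots,T_d\}$, this gives
\begin{equation}\label{eq:mean}
\|\E G-g\|\leq\frac{C(r+\omega y)}{y^2},\qquad\sigma^2\|\pt{T(\E G-g)T}\|\leq C\eps^{3/2}(r+\omega y).
\end{equation}
Moreover, \eqref{eq:Psi} yields $a_k=\E\pt{\Psi_kG_k}$, whence $\sigma\|a_k\|\leq C\sqrt\eps\,(r+\omega y)$. Adding the fluctuations from Lemma \ref{lem:fluct}, we obtain
\begin{equation}\label{eq:two}
\sigma^2\|\pt{G_k}-m_k\|_{L^2}+\sigma\|\pt{v_kG_k}\|_{L^2}\leq C(\sqrt\eps\,r+\omega y).
\end{equation}

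It remains to bound $r$. Identity \eqref{eq:SD2} reads $(\E\check G_k)(1+\check v_km_k)=m_k+\Delta_k$, where
$$\Delta_k=\E\big[(1-\check G_k\check v_k)(\pt{G_k}-m_k)\big]+\E\big[\check G_k\pt{v_kG_k}\big].$$
By \eqref{eq:a}, \eqref{eq:two} and the Cauchy--Schwarz inequality, $\sigma^2\|\Delta_k\|_2\leq C(\sqrt\eps\,r+\omega y)$. Solving for $\E\check G_k$ gives
$$r_k=\pt{\check v_k-\check v_k(\E\check G_k)\check v_k}=\pt{\check v_k(1+m_k\check v_k)^{-1}}-\pt{\check v_k\Delta_k(1+\check v_km_k)^{-1}\check v_k}.$$
The first term on the right is the integral in \eqref{eq:R} for $\nu=\mu_{A_k}$. It vanishes because $S_k=R_{k,\mu_{A_k}}(m_k)$. Hence $r\leq C(\sqrt\eps\,r+\omega y)$, and so $r\leq C\omega y$.

Now \eqref{eq:mean} and \eqref{eq:two} give \eqref{eq:b} and \eqref{eq:c}. Finally, \eqref{eq:ward} and \eqref{eq:mean} with $T=1$ give
$$\sigma^2\E\|G\|_2^2\leq4\sigma^2\|g\|_2^2+C\eps^{3/2}\omega\leq C\eps^{3/2}.\qedhere$$
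\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
By Lemma \ref{lem:improve}, it suffices to prove \eqref{eq:a}. Let $p_n$ be obtained from $p$ by multiplying $\Im\zeta$ by $2^n$. By \eqref{eq:norm}, the bound \eqref{eq:a} holds at $p_n$ for $n$ large.

Suppose that it holds at $p_{n+1}$. By \eqref{eq:lip}, $\|L(p_{n+1})-L(p_n)\|\leq2^{n+1}y$. The resolvent identity and \eqref{eq:norm} then give $\|G(p_n)\|_2\leq5\|G(p_{n+1})\|_2$. By Lemma \ref{lem:improve} at $p_{n+1}$, we get $\sigma^2\E\|G(p_n)\|_2^2\leq25C\eps^{3/2}\leq\eps$. We conclude by descending induction on $n$.
\end{proof}

\section{Stability results for the deconvolution}\label{sec:stab}
In this section, an event holds \emph{with high probability} if it fails with probability at most $CN^{1-c\eps^2K^2}$. We compare $\widehat D(x)$ with
$$D(x)=\Re L(x,0,S(x,0,\ii\eta)).$$
By \eqref{eq:small} and \eqref{eq:lip},
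\begin{equation}\label{eq:Dlip}
\|D(x)-D(x')\|\leq2|x-x'|.
\end{equation}

\subsection{Stability of the iteration}
\begin{proposition}\label{prop:iter}
For each $x\in\Gamma$, with high probability the iteration \eqref{eq:iter} is well defined and $\|\widehat D(x)-D(x)\|\leq\eta/8$.
\end{proposition}
\begin{proof}
We show by descending induction that
\begin{equation}\label{eq:ind}
\|\widehat S^{(n)}-S(x,0,\ii y_n)\|\leq\frac{y_n}{8d}.
\end{equation}
The case $n=0$ proves the proposition. The case $n=n_0$ holds because $2\sigma\leq1/(8d)$.

Assume \eqref{eq:ind} for some $n\geq1$, and put $y=y_n$ and $p=(x,0,\ii y)$. By \eqref{eq:small}, $\omega\leq C\eps^2$. Let $\Omega$ be the set of tuples of unitaries for which
$$\sigma^2\|G\|_2^2\leq4\eps,\qquad\sigma^2\|\pt{G_k}-m_k\|+\sigma\|\pt{v_kG_k}\|\leq C\eps^2y\quad\text{for all }k.$$
By Proposition \ref{prop:local} and Markov's inequality, $\Omega$ has probability at least $1/2$. By Lemma \ref{lem:transfer}, outside an event of probability $CN^{-c\eps^2K^2}$ there is $U'\in\Omega$ with $\max_k\|\tilde A_k-\tilde A_k'\|\leq\eps\eta$. This event does not involve $\widehat S^{(n)}$, and there are at most $N$ values of $n$.

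Let $L',G',v_k'$ denote $L(p),G,v_k$ computed from $U'$. Set $\widehat v_k=\gamma_k\tilde A_k-\widehat S_k^{(n)}$ and $\widehat G_k=T_k\widehat GT_k$. Then
$$\|L(x,\ii y,\widehat S^{(n)})-L'\|\leq d\eps\eta+y/8\leq y/4,\qquad\|\widehat v_k-v_k'\|\leq y.$$
Since $\|G'\|\leq2/y$, the inverse $\widehat G$ exists, and $\|\widehat G\|_2\leq2\|G'\|_2\leq4\sqrt\eps/\sigma$. The resolvent identity gives
$$\sigma^2\|\pt{\widehat G_k-G_k'}\|+\sigma\|\pt{\widehat v_k\widehat G_k-v_k'G_k'}\|\leq C\sigma^2y\|\widehat G\|_2\|G'\|_2+\sigma y\|\widehat G\|_2\leq C\sqrt\eps\,y.$$

In the multiplicative case, $\gamma_kH_k=T_k(\gamma_k+\widehat S_k^{(n)}+\widehat v_k)T_k$. Since $\pt{T_kZ}=\pt{ZT_k}$, we have in both cases
$$\widehat m_k=\pt{\widehat G_k}+\theta(\gamma_k+\widehat S_k^{(n)})^{-1}\pt{\widehat v_k\widehat G_k}.$$
As $\|\widehat S^{(n)}\|\leq2\sigma$, it follows that $\|\widehat m_k\|\leq C\sqrt\eps/\sigma\leq1/(30\sigma)$ and $\sigma^2\|\widehat m_k-m_k\|\leq C\sqrt\eps\,y$. By Lemma \ref{lem:R}, Condition \ref{cond}, \eqref{eq:lip} and \eqref{eq:small},
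$$\|\widehat S^{(n-1)}-S(x,0,\ii y/2)\|\leq C\sqrt\eps\,y+\frac{2\sigma}{\sqrt N}+C\eps^2y\leq\frac y{16d}.\qedhere$$
\end{proof}

\subsection{A spectral gap away from the joint spectrum}
\begin{proposition}\label{prop:gap}
Suppose that $\rho\geq\eta$ and that one of the following holds:
\begin{enumerate}
\item $x\in[0,1]^d$, $\rho=\dist(x,\Lambda)$ and $Q=0$;
\item $x=\lambda_i$, $\rho=\rho_i$ and $Q=\rho\,u_iu_i^*$.
\end{enumerate}
Then, with high probability, $D(x)+Q$ has no eigenvalue in $(-\rho/4,\rho/4)$.
\end{proposition}
\begin{proof}
For any deterministic Hermitian matrix $Z$, the ordered eigenvalues of $\sum_k\gamma_kH_k+Z$ are $C\sigma$-Lipschitz functions of $(U_1,\dots,U_d)$. By Theorem \ref{thm:conc}, there is $C_0=C_0(d)\geq1$ such that each of them lies within $y:=C_0\sigma/\sqrt N$ of its mean with probability at least $1/2$. By \eqref{eq:small}, $y\leq\eta$.

For $|s|\leq\rho/2$, the triple $p_s=(x,Q,s+\ii y)$ is admissible. Indeed, $\|\beta_j^{-1}\|\leq2/\max(|\lambda_j-x|,\rho)$ in both cases. Let $\xi_l(s)$ be the mean of the $l$-th eigenvalue of $\Re L(p_s)$. By \eqref{eq:lip}, it is a continuous function of $s$.

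We claim that $\xi_l$ does not vanish. If $\xi_l(s)=0$, then with probability at least $1/2$ the matrix $\Re L(p_s)$ has an eigenvalue in $[-y,y]$. Since $\|\Im L(p_s)\|\leq2y$, the matrix $L(p_s)$ then has a singular value at most $3y$. Thus
$$\sigma^2\E\|G\|_2^2\geq\frac{\sigma^2}{18Ny^2}=\frac1{18C_0^2},$$
which contradicts \eqref{eq:a} for $\eps$ small. So $\xi_l$ has a constant sign on $[-\rho/2,\rho/2]$.

By \eqref{eq:lip}, $\|\Re L(p_s)-(D(x)+Q-s)\|\leq C\eps^2\rho\leq\rho/8$. Take $s=\rho/2$ if $\xi_l>0$, and $s=-\rho/2$ otherwise. We find that the mean of the $l$-th eigenvalue of $D(x)+Q$ has modulus at least $3\rho/8$. Lemma \ref{lem:transfer} and a union bound over $l$ conclude the proof.
\end{proof}

\subsection{Approximate zero modes on the joint spectrum}
Let $J_i:\CC^q\to\CC^q\otimes\CC^N$ be the isometry $w\mapsto w\otimes u_i$.

\begin{proposition}\label{prop:mode}
Let $\eta\leq y\leq\sqrt d$ and $D=D(\lambda_i)$. With high probability,
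$$\|D(D-\ii y)^{-1}J_i\|\leq C\sigma\sqrt{V_y(\lambda_i)}+\eps\eta/y.$$
\end{proposition}
\begin{proof}
Take $p=(\lambda_i,0,\ii y)$ and set $\alpha=\sigma\sqrt{V_y(\lambda_i)}\leq\eps$. We have $V_y(\lambda_i)\geq\max\big(\frac1{Ny^2},\frac1{2d}\big)$ and $\sigma^2\geq1/N$. Hence $\omega\leq C\alpha^2$.

The $i$-th block of $L^0(p,S)$ is $-\ii y$, so that $-\ii y\,gJ_i=J_i$. Set $\Theta=-\ii yG$. By \eqref{eq:norm}, Lemma \ref{lem:S} and \eqref{eq:b},
$$\|\Theta\|\leq1+C\alpha^2,\qquad\|1-J_i^*(\E\Theta)J_i\|\leq C\alpha^2.$$
Expanding the Hilbert--Schmidt norm, which dominates the operator norm, gives
$$\E\|(1-\Theta)J_i\|^2\leq q\,\E(\|\Theta\|^2-1)+2\Re\Tr\big(1-J_i^*(\E\Theta)J_i\big)\leq C\alpha^2.$$
The first inequality in \eqref{eq:lip} and the bound on $\Im S$ give $\|L(p)-(D-\ii y)\|\leq C\alpha y$. Therefore $1-\Theta$ is within $C\alpha$ of
$$1+\ii y(D-\ii y)^{-1}=D(D-\ii y)^{-1}.$$
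So $\|D(D-\ii y)^{-1}J_i\|$ has mean at most $C\alpha$. It is a $C\sigma/y$-Lipschitz function of the unitaries, and Lemma \ref{lem:transfer} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Proposition \ref{prop:iter} to all $x\in\Gamma$. We apply Proposition \ref{prop:gap} to all $x\in\Gamma$ and all $i$ which satisfy its hypotheses. We apply Proposition \ref{prop:mode} to all $i$, with $y=\eta$ and with $y=\max(\eta,\rho_i)$. Since $\eta\geq1/N$, there are at most $CN^d$ events. For $K$ large, they all hold with probability at least $1-N^{-10}$.

Proposition \ref{prop:mode} with $y=\eta$ gives $\|D(D-\ii\eta)^{-1}J_i\|\leq C\eps\leq1/9$ for $D=D(\lambda_i)$. On the other hand, $|t/(t-\ii\eta)|>1/9$ when $|t|>\eta/8$. Hence $D(\lambda_i)$ has an eigenvalue in $[-\eta/8,\eta/8]$. Let $x\in\Gamma$ satisfy $|x-\lambda_i|\leq\eta/4$. By \eqref{eq:Dlip}, $\|\widehat D(x)-D(\lambda_i)\|\leq5\eta/8$, and so $x\in\widehat\Lambda$.

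Conversely, let $x\in\Gamma$ satisfy $\dist(x,\Lambda)>5\eta$. By Proposition \ref{prop:gap}, all eigenvalues of $\widehat D(x)$ have modulus at least $5\eta/4-\eta/8>\eta$. This proves (1).

In (2), we may assume $\rho:=\rho_i\geq100\eta$, since the bound is trivial otherwise. The matrix $Q=\rho\,u_iu_i^*$ has rank $q$ on $\CC^q\otimes\CC^N$, and $D(\lambda_i)+Q$ has no eigenvalue in $(-\rho/4,\rho/4)$. Thus $D(\lambda_i)$ has at most $q$ eigenvalues in this interval, as otherwise the corresponding spectral subspace would meet $\ker Q$.

Write $\widehat D=\widehat D(x)$. Since $\|\widehat D-D(\lambda_i)\|\leq11\eta\leq\rho/8$, the eigenvalues of $\widehat D$ on the range of $1-\widehat\Pi$ have modulus at least $\rho/8$. By Proposition \ref{prop:mode} with $y=\rho$,
$$s:=\|(1-\widehat\Pi)J_i\|\leq9\|\widehat D(\widehat D-\ii\rho)^{-1}J_i\|\leq C\big(\sigma\sqrt{V_\eta(\lambda_i)}+\eta/\rho\big).$$
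Let $\varrho$ be the partial trace of $\widehat\Pi/q$ over $\CC^q$. It is positive semidefinite, has trace one, and satisfies $u_i^*\varrho u_i\geq1-s^2$. Its top eigenvalue is thus at least $1-s^2$, and the others are at most $s^2$. Hence $1-s^2\leq|u_i^*\widehat u(x)|^2+s^2$, which proves (2). The orthogonal case is treated in Appendix \ref{app:unitary}.
\end{proof}

\section{Lower bounds}\label{sec:lower}
\subsection{Divided differences of equivariant maps}
Let $F$ be a measurable map from $d$-tuples of Hermitian matrices to Hermitian matrices, such that
\begin{equation}\label{eq:equi}
F(OXO^*)=OF(X)O^*\quad\text{for all unitary }O,\qquad\Tr F(X)^2\leq1.
\end{equation}
A \emph{path} is a sequence $(j_0,\dots,j_n)$ of distinct indices, with $n\geq0$. To each path we attach the $n$-linear form on $\CC^d$ given by
$$\chi(j_0,\dots,j_n)[a_1,\dots,a_n]=\Big(\frac N\tau\Big)^n\E\Big[F(\Lambda+\tau W)_{j_0j_n}\prod_{l=1}^n(a_l\cdot W)_{j_lj_{l-1}}\Big].$$
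Here $a\cdot W=\sum_ka_kW_k$. We write $|\chi|$ for the Euclidean norm of such a form.

\begin{lemma}\label{lem:dd}
For each $j_0$,
\begin{equation}\label{eq:bessel}
\sum_{n\geq0}\Big(\frac{\tau^2}N\Big)^n\sum_{j_1,\dots,j_n}|\chi(j_0,\dots,j_n)|^2\leq\E\big[(F(\Lambda+\tau W)^2)_{j_0j_0}\big],
\end{equation}
where the sum is over paths. For each path with $n\geq1$,
\begin{equation}\label{eq:dd}
\chi(j_0,j_1,\dots,j_n)[\lambda_{j_1}-\lambda_{j_0},\,\cdot\,]=\chi(j_1,j_2,\dots,j_n)-\chi(j_0,j_2,\dots,j_n).
\end{equation}
\end{lemma}
\begin{proof}
A path starting at $j_0$ is determined by its set of edges. The monomials $N^{n/2}\prod_l(W_{k_l})_{j_{l-1}j_l}$, indexed by such paths and by labels $k_l$, are therefore orthonormal. Apply Bessel's inequality to $F_{j_0j}$ with the paths ending at $j$, and sum over $j$. This gives \eqref{eq:bessel}.

Set $\Phi(X)=\E F(X+\tau W)$. The Gaussian change of variables
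$$\Phi(\Lambda+Y)=\E\Big[F(\Lambda+\tau W)\exp\Big(\frac N\tau\sum_k\Tr Y_kW_k-\frac N{2\tau^2}\sum_k\Tr Y_k^2\Big)\Big]$$
extends $\Phi$ to an entire function on $\mathcal M_N(\CC)^d$. If $Y=\sum_lt_l\,a_le_{j_{l-1}j_l}$ is supported on a path, then $\Tr Y_k^2=0$. Hence
$$\chi(j_0,\dots,j_n)[a_1,\dots,a_n]=\partial_{t_1}\cdots\partial_{t_n}\Phi(\Lambda+Y)_{j_0j_n}\big|_{t=0}.$$

The map $\Phi$ is equivariant, so its differential satisfies $\mathrm d\Phi_X([Z,X])=[Z,\Phi(X)]$ for Hermitian $X$ and anti-Hermitian $Z$. By linearity and analytic continuation, this holds for all complex $X$ and $Z$. Take
$$Z=e_{j_0j_1},\qquad X=\Lambda+\sum_{l=2}^nt_l\,a_le_{j_{l-1}j_l}.$$
Then $[Z,X]=(\lambda_{j_1}-\lambda_{j_0})e_{j_0j_1}+t_2a_2e_{j_0j_2}$, where the last term is absent if $n=1$. The $(j_0,j_n)$ entry of $[Z,\Phi]$ is $\Phi_{j_1j_n}$ if $n\geq2$, and $\Phi_{j_1j_1}-\Phi_{j_0j_0}$ if $n=1$. Applying $\partial_{t_2}\cdots\partial_{t_n}$ at $t=0$ to this entry gives \eqref{eq:dd}.
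\end{proof}

Fix $i$ and $y>0$, and set
$$w=\tau^2V_y(\lambda_i),\qquad\delta=\frac{\tau^2}{Ny^2},\qquad s_n^2=\Big(\frac{\tau^2}N\Big)^n\sum_{j_1,\dots,j_n}|\chi(i,j_1,\dots,j_n)|^2.$$
Then $s_0=|\E F(\Lambda+\tau W)_{ii}|$, and $s_n\leq1$ by \eqref{eq:bessel}.

\begin{lemma}\label{lem:growth}
For $1\leq n<N$, we have $s_n\geq\sqrt{(w-n\delta)_+}\;s_{n-1}-\sqrt\delta$. If $w\geq1+h$ with $0<h\leq1$, then $s_0\leq9\sqrt\delta/h$.
\end{lemma}
\begin{proof}
The weights $w_j=\frac{\tau^2}{N(|\lambda_j-\lambda_i|^2+y^2)}$ are at most $\delta$ and sum to $w$. By \eqref{eq:dd},
$$s_n^2\geq\Big(\frac{\tau^2}N\Big)^{n-1}\sum_{j_1,\dots,j_n}w_{j_1}\big|\chi(i,j_2,\dots,j_n)-\chi(j_1,j_2,\dots,j_n)\big|^2.$$
We use the triangle inequality for this weighted norm. Given $j_2,\dots,j_n$, the index $j_1$ has to avoid $n$ values. The first term thus has squared norm at least $(w-n\delta)_+s_{n-1}^2$. By \eqref{eq:bessel} summed over the starting point, the second term has squared norm at most $\delta\,\E\Tr F^2\leq\delta$. This proves the first claim.

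For the second claim, we may assume $\sqrt\delta\leq h/5$. Put $n_*=\lfloor h/(2\delta)\rfloor\geq h/(4\delta)$, and note that $n_*<N$ because $N\delta\geq w$. For $n\leq n_*$, we have $\sqrt{w-n\delta}\geq1+h/5$, so $s_{n-1}\leq(s_n+\sqrt\delta)/(1+h/5)$. Iterating,
$$s_0\leq\frac{5\sqrt\delta}h+\Big(1+\frac h5\Big)^{-n_*}\leq\frac{5\sqrt\delta}h+\frac{20\delta}{h^2}\leq\frac{9\sqrt\delta}h.\qedhere$$
\end{proof}

The next lemma turns statistical tests into equivariant maps.

\begin{lemma}\label{lem:test}
Let $f$ be a real measurable function with $|f|\leq1$, let $a\in\R^d$ be a unit vector, and write $\tau^2=\tau_1^2+\tau_2^2$ with $\tau_1,\tau_2>0$. There is $F$ satisfying \eqref{eq:equi} such that, for all $\Lambda$ and $j$,
$$a\cdot\nabla_{\lambda_j}\int f\,dP_\Lambda=\frac{\sqrt N}{\tau_2}\,\E F(\Lambda+\tau_1W)_{jj}.$$
\end{lemma}
\begin{proof}
Since $P_\Lambda$ is invariant under conjugation, we may average $f$ and assume that it is invariant. Then $\int f\,dP_\Lambda=\E f(\Lambda+\tau W)$. Set $F(X)=\sqrt N\,\E[f(X+\tau_2W)\,a\cdot W]$. This map is equivariant. For Hermitian $Z$ with $\Tr Z^2=1$, the variable $\sqrt N\Tr(Z\,a\cdot W)$ is a standard Gaussian, so $|\Tr ZF(X)|\leq1$. This gives \eqref{eq:equi}. The formula follows by splitting the noise into two independent parts and differentiating the density of the second one.
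\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Given $\widehat u$, set
$$F(X)=\int O^*\,\widehat u(OXO^*)\,\widehat u(OXO^*)^*\,O\;dO.$$
This map is equivariant, with $F\geq0$ and $\Tr F=1$, and $s_0=\E|u_i^*\widehat u|^2$. Part (2) is then Lemma \ref{lem:growth}.

Since $F^2\leq F$, \eqref{eq:bessel} gives $s_0^2+s_1^2\leq s_0$, so $s_1\leq\sqrt{1-s_0}$. Put $\bar w=\min(w,1)$. By Lemma \ref{lem:growth},
$$s_1\geq s_0\sqrt{\bar w}-2\sqrt\delta\geq\sqrt{\bar w}-\sqrt{1-s_0}-2\sqrt\delta.$$
Hence $\bar w\leq8(1-s_0)+8\delta$, which is (1).

For (3), take $\tau_2^2=h\tau^2/4$ in Lemma \ref{lem:test}. Moving $\lambda_i$ to a point $x$ can only increase $V_y(x)$. Thus every configuration along the segment satisfies $\tau_1^2V_y\geq(1-h/4)(1+h)\geq1+h/2$ at its $i$-th point. Lemma \ref{lem:growth}, at noise level $\tau_1$, gives
$$\Big|a\cdot\nabla_{\lambda_i}\int f\,dP_\Lambda\Big|\leq\frac{2\sqrt N}{\tau\sqrt h}\cdot\frac{18\tau}{hy\sqrt N}=\frac{36}{h^{3/2}y}.$$
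Integrate along the segment, and take half of the supremum over $f$.
\end{proof}

\subsection{Minimax rates}
At large noise, the recursion \eqref{eq:dd} forces $\chi(j)$ to be close to a polynomial in $\lambda_j$.

\begin{lemma}\label{lem:newton}
Let $\Lambda$ lie in $[0,1]^d$, let $I$ be a set of at least $N/2$ indices, and let $1\leq n\leq N/4$. There is a polynomial $P$ on $\R^d$ of degree less than $n$ such that
$$|\chi(j)-P(\lambda_j)|\leq(2\sqrt d/\tau)^n\qquad\text{for all }j\notin I.$$
\end{lemma}
\begin{proof}
There are at least $(N/4)^n$ sequences $(j_1,\dots,j_n)$ of distinct elements of $I$. By \eqref{eq:bessel} summed over the starting point, one of them satisfies $\sum_{j\notin I}|\chi(j,j_1,\dots,j_n)|^2\leq(2/\tau)^{2n}$. Applying \eqref{eq:dd} $n$ times gives Newton's formula
\begin{align*}
\chi(j)={}&\sum_{l=1}^n\chi(j_l,\dots,j_n)[\lambda_j-\lambda_{j_{l+1}},\dots,\lambda_j-\lambda_{j_n}]\\
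&+\chi(j,j_1,\dots,j_n)[\lambda_j-\lambda_{j_1},\dots,\lambda_j-\lambda_{j_n}].
\end{align*}
The sum defines $P(\lambda_j)$, and the last term is bounded by $(2\sqrt d/\tau)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
(1) Condition \ref{cond} holds with $\sigma=3\tau$ and semicircular $\nu_k$, with probability $1-O(N^{-10})$. Apply Corollary \ref{cor}. For $N$ large, $\kappa N^{-1/d}>20\eta$. A maximal subset of $\widehat\Lambda$ with pairwise distances larger than $10\eta$ then consists of exactly one point within $5\eta$ of each $\lambda_j$. On the exceptional event, any output in the cube has loss at most $\sqrt d$. This gives the upper bound. The claim on eigenvectors follows from \eqref{eq:sep} below, since $\eta/\rho_i\to0$ and $\sigma^2/(N\eta^2)\to0$.

For the lower bound, take $\Lambda\in\mathcal L_N(2\kappa)$ inside $[0,1/2]^d$. Let $\Lambda^{(j)}$ be obtained by increasing the first coordinate of $\lambda_j$ by $b=\frac\tau2\sqrt{\log N/N}$. These $N$ configurations belong to $\mathcal L_N(\kappa)$ and are at mutual distance $b$. Even if $O$ is revealed, the relative entropy of $P_{\Lambda^{(j)}}$ with respect to $P_\Lambda$ is $Nb^2/(2\tau^2)=\frac18\log N$. Fano's inequality gives $\mathcal R_N(\tau)\geq cb$.

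(2) Put $n=\lceil2\log_2N\rceil$ and $\ell=n+1$. Use cylindrical coordinates $(r,\varphi,z)$ on the cube, with $(r,\varphi)$ centered at $(1/2,1/2)$ and $z\in[0,1]^{d-2}$. The wedge
$$1/4\leq r\leq1/2,\qquad\pi/6\leq\ell\varphi\leq\pi/3$$
has volume at least $c/\ell$. For $\kappa$ small, it therefore contains $\lfloor N/(4\ell)\rfloor$ points at mutual distances at least $\kappa N^{-1/d}$. To each such point $(r,\varphi,z)$ we attach the $2\ell$ moving eigenvalues
$$\big(r,\ \pm(\varphi+t)+2\pi a/\ell,\ z\big),\qquad0\leq a<\ell,\quad0\leq t\leq\pi/(2\ell).$$
They form two regular polygons on the same circle, rotating in opposite directions. Between $N/4$ and $N/2$ eigenvalues are defined in this way. The others, indexed by $I$, stay fixed in $\{r\leq1/8\}$, with the same separation.

At time $0$, the angles $\ell\varphi$ of the moving points lie in $\pm[\pi/6,\pi/3]$ modulo $2\pi$. At the final time, they lie in $\pm[2\pi/3,5\pi/6]$. So both end configurations belong to $\mathcal L_N(\kappa)$ for $N$ large. Moreover, every moving point of the first is at distance at least $c/\ell$ from all points of the second. Their empirical measures are thus at distance $d_{W_1}\geq c/\log N$.

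Let $P$ be a polynomial of degree less than $n$, and let $\lambda(\varphi)$ parametrize one of the circles. Each coordinate of $\lambda'(\varphi)P(\lambda(\varphi))$ is a trigonometric polynomial of degree less than $\ell$. Its sum over a regular $\ell$-gon does not depend on the position of the polygon. The contributions of the two polygons therefore cancel, and at all times
$$\sum_{j\notin I}\dot\lambda_{jk}\,P(\lambda_j)=0,\qquad1\leq k\leq d.$$
For each coordinate $k$, apply Lemma \ref{lem:test} with $\tau_1=\tau_2=\tau/\sqrt2$, and then Lemma \ref{lem:newton} at noise level $\tau_1$. Since $2\sqrt d/\tau_1\leq1/2$, we get for every $|f|\leq1$
$$\Big|\frac d{dt}\int f\,dP_{\Lambda(t)}\Big|\leq CN^{3/2}2^{-n}\leq CN^{-1/2}.$$
The laws of the observations at the two ends are thus at total variation distance $o(1)$. Le Cam's two-point inequality gives the bound for $d_{W_1}$, and the matching distance is at least $d_{W_1}$.

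(3) Take $y=N^{-1/4}$. By Lemma \ref{lem:plane} and Markov's inequality, $\tau^2V_y(\lambda_i)\geq2$ for all but $CN/(\tau^2\log N)$ indices. Apply Theorem \ref{thm:lower}(2) with $h=1$.
\end{proof}

\appendix
\section{Analysis on the unitary and orthogonal groups}\label{app:unitary}
We equip $\mathbb U(N)^d$ and $\mathbb{SO}(N)^d$ with the Haar measure and the distance $\big(\sum_k\Tr|U_k-U_k'|^2\big)^{1/2}$. The following statement is a consequence of the logarithmic Sobolev inequality on these groups \cite[Theorems 5.16 and 5.17]{Mec}.

\begin{theorem}\label{thm:conc}
On both groups, every smooth real function satisfies $\Var f\leq\frac CN\E|\nabla f|^2$. Every $1$-Lipschitz real function satisfies $\mathbb P(|f-\E f|\geq t)\leq2e^{-cNt^2}$ for $t>0$.
\end{theorem}

\begin{lemma}\label{lem:transfer}
Assume \eqref{eq:hyp}. Each of the following fails with probability at most $CN^{-c\eps^2K^2}$.
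\begin{enumerate}
\item A given $C\sigma$-Lipschitz function is within $\eps\eta$ of its mean.
\item For a given set $\Omega$ of measure at least $1/2$, there is $U'\in\Omega$ with $\max_k\|\tilde A_k-U_k'A_kU_k'^*\|\leq\eps\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $N(\eps\eta/\sigma)^2\geq\eps^2K^2\log N$, which gives (1). For (2), the function $f=\dist(\cdot,\Omega)$ vanishes with probability at least $1/2$. Hence $\E f\leq C/\sqrt N$ and $\mathbb P(f\geq t)\leq Ce^{-cNt^2}$. Take $t=\eps\eta/(2\sigma)$.
\end{proof}

\subsubsection*{Orthogonal case of Theorem \ref{thm:main}}
The real symmetric matrix $A_k$ commutes with a reflection, so we may take $U_k$ in $\mathbb{SO}(N)$. Only Lemma \ref{lem:SD} changes. In its proof we take $X=e_{ij}-e_{ji}$. Each partial trace $\pt Z$ produced by the summation then becomes $\pt Z-Z^{\mathsf T}/N$, where $Z^{\mathsf T}$ is the transpose in the second tensor factor and $\|Z^{\mathsf T}\|\leq q\|Z\|$.

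By \eqref{eq:norm} and \eqref{eq:a}, this adds to $\Psi_k$ a term of norm at most $C\sigma(1+\sigma/y)/N\leq C\omega y$. It adds to $\Delta_k$ a term whose norm $\|\cdot\|_2$ is at most $C(1/\sigma+1/y)/N\leq C\omega y/\sigma^2$. Terms of these sizes are already present in the proof of Lemma \ref{lem:improve}, so the rest of the argument is unchanged.

\section{Estimates on the potential}
\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Lambda\in\mathcal L_N(\kappa)$ and $r_0=\kappa N^{-1/d}/2$. At most one eigenvalue is at distance less than $r_0$ from a given $x$. For $r\geq r_0$, at most $CN(r/\kappa)^d$ eigenvalues are within distance $r$. Summing over dyadic values of $r$ between $r_0$ and $\kappa$ gives
\begin{equation}\label{eq:sep}
V_\eta(x)\leq\frac1{N\eta^2}+\frac C{\kappa^2}\quad(d\geq3),\qquad V_\eta(x)\leq\frac1{N\eta^2}+\frac{C\log N}{\kappa^2}\quad(d=2).
\end{equation}
Since $\sigma^2/(N\eta^2)=1/(K^2\log N)$, this proves (1) and (2).

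In case (3), $\E V_\eta(x)\leq CM$, and $N\eta^2V_\eta(x)$ is a sum of independent variables with values in $[0,1]$. By Chernoff's bound, such a sum exceeds twice its mean plus $t$ with probability at most $e^{-t}$. Take $t=(d+10)\log N$ and a union bound over $\Gamma$. The function $V_\eta$ changes by a factor at most $3$ over a distance $\eta$. We obtain $\sigma^2\sup V_\eta\leq C\sigma^2M+C/K^2$, which is at most $\eps^2$ if $K$ has been chosen large enough.
\end{proof}

\begin{lemma}\label{lem:plane}
If $d\leq2$ and $0<y<1$, every $\Lambda$ in $[0,1]^d$ satisfies
$$\frac1N\sum_{i=1}^N\frac1{V_y(\lambda_i)}\leq\frac4{\log_2(1/y)}.$$
\end{lemma}
\begin{proof}
Let $l_0=\lfloor\log_2(1/y)\rfloor$. For $0\leq l\leq l_0$, partition the cube into dyadic cubes of side $2^{-l}$. Let $b_l(i)$ be $4^l$ times the proportion of eigenvalues in the cube containing $\lambda_i$. There are at most $4^l$ cubes, so $\frac1N\sum_i1/b_l(i)\leq1$.

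If $\lambda_i$ and $\lambda_j$ share a cube of level $l\leq l_0$, then $|\lambda_i-\lambda_j|^2+y^2\leq3\cdot4^{-l}$. Summing a geometric series gives $\sum_lb_l(i)\leq4V_y(\lambda_i)$. By the inequality between arithmetic and harmonic means,
$$\frac1{V_y(\lambda_i)}\leq\frac4{(l_0+1)^2}\sum_{l=0}^{l_0}\frac1{b_l(i)}.$$
Averaging over $i$ gives the result.
\end{proof}

\end{document}
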